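\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
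\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Selhat}{{\widehat{\Sel}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of the Poonen-Voloch theorem]{A short proof of the Poonen-Voloch theorem on the Brauer-Manin obstruction over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Brauer set of a coset-free subvariety of an abelian variety over a global function field equals its set of rational points, provided that the abelian variety has no isotrivial factor. Neither the Mordell-Lang theorem nor the Manin-Mumford theorem is assumed. They are replaced by an argument about the orders of vanishing of regular differentials on one curve.
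\end{abstract}

\maketitle

\section{Introduction}

We begin by fixing notation. Let $k$ be a field of characteristic $p>0$, and let $K$ be a function field in one variable with field of constants $k$. Fix an algebraic closure $\Kbar$. Inside it lie the separable closure $K^s$ of $K$ and the algebraic closure $\kbar$ of $k$. A {\em place} means a place of $K/k$; its completion and residue field are written $K_v$ and $\F_v$. Let $\Omega$ be a set of places, of Dirichlet density $1$ if $k$ is finite and with finite complement otherwise. Write $\A$ for the ad\`ele ring formed from the places in $\Omega$.

Let $A$ be an abelian variety over $K$, and let $\overline{A(K)}$ denote the closure of $A(K)$ in $A(\A)=\prod_{v\in\Omega}A(K_v)$. An abelian variety over $\Kbar$ is {\em isotrivial} if it comes from one over $\kbar$. Let $X\subseteq A$ be a closed subscheme. It is {\em coset-free} if no translate of a nonzero abelian subvariety of $A_\Kbar$ lies in $X_\Kbar$. For finite $k$, the Brauer set $X(\A)^{\Br}$ and the group $\Selhat$ are defined in Section~\ref{S:BM}.

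Over number fields, the comparison of $X(K)$ with $X(\A)^{\Br}$ and $X(\A)\cap\overline{A(K)}$ goes back to questions of Scharaschkin and Skorobogatov: see \cite{Sch99,Sto07}. Over function fields, Poonen and Voloch proved the following two theorems \cite[Theorems D and B]{PV10}, assuming in both that $A(K^s)[p^\infty]$ is finite. Creutz \cite{Cre25}, building on \cite{CV26}, later removed that assumption for global function fields.

\begin{theorem}
\label{T:main}
Let $k$ be finite, and let $\Omega$ consist of all places. If $X$ is coset-free and $A_\Kbar$ has no nonzero isotrivial quotient, then
\[
	X(K)=X(\A)^{\Br}=X(\A)\cap\Selhat .
\]
\end{theorem}

\begin{theorem}
\label{T:closure}
Let $k$ and $\Omega$ be arbitrary. If $X$ is coset-free, $A_\Kbar$ has no nonzero isotrivial quotient, and $A(K^s)[p^\infty]$ is finite, then $X(K)=X(\A)\cap\overline{A(K)}$.
\end{theorem}

The existing proofs rest on a strong form of the Mordell-Lang conjecture. In \cite{PV10} it is taken from Hrushovski's model-theoretic work \cite{Hru96} and made uniform in the ground field by the compactness theorem. In \cite{Cre25}, which also treats subvarieties containing cosets, it comes from the exceptional schemes of R\"ossler and Wisson \cite{Ros13a,Wis24}, and through them from the Manin-Mumford theorem of \cite{PR04}. When $X$ is a curve, a direct argument along the lines of \cite{AV92} is given in \cite{CV26}. Each of these proofs also needs a separate study of adelic points on finite subschemes.

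Here we prove the required Mordell-Lang statement from standard algebraic geometry, in all dimensions (Section~\ref{S:ML}). In place of the study of finite subschemes we use the fact that $\Selhat/A(K)$ is torsion-free. Beyond textbook results, the only input to Theorem~\ref{T:main} is the Cassels-Tate dual exact sequence, which the earlier proofs also use and which provides the embedding $\Selhat\subseteq A(\A)$ in the statement. The proof of Theorem~\ref{T:main} ends in Section~\ref{S:Selmer}. Section~\ref{S:closure} is needed only for Theorem~\ref{T:closure}.

\begin{remark}
\label{R:credit}
The closest precedent for Section~\ref{S:ML} is R\"ossler's proof of the Mordell-Lang conjecture for {\em smooth} subvarieties \cite{Ros20}; see also \cite{GR18}. We follow its plan: lift to each infinitesimal order after a finite cover, show that a single purely inseparable cover works for all orders, and algebraize. In \cite{Ros20} the middle step uses torsors of jets, Langer's theorem on strongly semistable sheaves, and a cohomological lemma of Szpiro and Lewin-M\'en\'egaux. That result does not suffice here, since we must handle Zariski closures that may be singular even if $X$ is smooth. Our contribution is to restrict to a suitable curve, where the middle step becomes elementary and singularities play no role (Lemmas \ref{L:curve}--\ref{L:descent}).
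\end{remark}

\section{A Mordell-Lang theorem}
\label{S:ML}

In Sections \ref{S:ML}--\ref{S:Selmer}, the field $k$ is finite. We abbreviate $F:=K^s$ and $\kappa:=\Kbar$.

\begin{proposition}
\label{P:ML}
Assume that $A_\kappa$ has no nonzero isotrivial quotient. Let $Y\subseteq A_F$ be an integral closed subscheme. Suppose that for each $n\ge1$, some coset of $p^nA(F)$ in $A(F)$ meets $Y$ in a Zariski dense subset. Then $Y_\kappa$ is a translate of an abelian subvariety.
\end{proposition}

This is a known consequence of \cite{Hru96}. We prove it after four lemmas. In these, $B$ is an abelian variety over $F$, and $Y$ is a geometrically integral closed subscheme of $B$.

\subsection{Infinitesimal lifts}

Put $R:=\kappa[[\eps]]$ and $R_n:=R/(\eps^{n+1})$. Choose $t\in K$ such that $K/k(t)$ is finite and separable. By Hensel's lemma, the $\kbar$-algebra map $\kbar(t)\to R$ sending $t$ to $t+\eps$ extends to a homomorphism
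\[
	\tau\colon F\to R \qquad\text{with}\qquad \tau(x)\equiv x \pmod{\eps}.
\]
For an $F$-scheme $V$, let $V^\tau$ be its base extension by $\tau$. This is an $R$-scheme with special fiber $V_\kappa$, and each $x\in V(F)$ gives a point $x^\tau\in V^\tau(R)$ reducing to $x$. An {\em $n$-lift} of a $\kappa$-morphism $h\colon Z\to V_\kappa$ is an $R$-morphism $Z\otimes_\kappa R_n\to V^\tau$ whose reduction modulo $\eps$ is $h$.

The next proof uses Drinfeld's device of lifting and then multiplying by $p^n$ \cite[\S1.1]{Kat81}. In the language of jet schemes, it was applied to the Mordell-Lang problem in \cite{BV96,Ros13a}.

\begin{lemma}
\label{L:lift}
If $a\in B(F)$ and $Y(F)\cap(a+p^nB(F))$ is dense in $Y$, then some finite surjective morphism $Z\to Y_\kappa$ has an $n$-lift.
\end{lemma}

\begin{proof}
For an affine $\kappa$-scheme $U$, the reduction map $B^\tau(U\otimes R_n)\to B_\kappa(U)$ is surjective, since $B^\tau$ is smooth. Its kernel is killed by $p^n$, being a successive extension of $n$ copies of $\Lie B_\kappa\otimes\OO(U)$. So if we lift the inclusion of an affine open set $U\subseteq B_\kappa$ and multiply by $p^n$, the result is independent of the lift. These morphisms therefore glue to a morphism $\lambda\colon B_\kappa\otimes R_n\to B^\tau$. If $z\in B(F)$, then $z^\tau$ lifts $z$, so $\lambda(z)=p^nz^\tau$ in $B^\tau(R_n)$. Hence $\Phi:=a^\tau+\lambda$ satisfies
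\[
	\Phi(z)=(a+p^nz)^\tau \qquad\text{for all } z\in B(F).
\]

Let $Z\subseteq B_\kappa$ be the closure of $Z_0:=\{z\in B(F): a+p^nz\in Y(F)\}$, with the reduced structure. The map $Z\to Y_\kappa$ given by $z\mapsto a+p^nz$ is finite and dominant, hence surjective. A local equation of $Y^\tau$ pulls back under $\Phi$ to a function $\sum c_i\eps^i$ on an open subset of $Z\otimes R_n$. The $c_i$ vanish on $Z_0$ by the displayed formula, so they are zero. Thus $\Phi$ maps $Z\otimes R_n$ into $Y^\tau$.
\end{proof}

\subsection{Restriction to a curve}

In this subsection we assume that $\dim Y>0$ and that the scheme-theoretic stabilizer of $Y$ in $B$ is trivial. A {\em curve} is a smooth projective connected curve over $\kappa$, and a {\em cover} is a finite morphism of curves. For $u\in\Lie B_\kappa$, let $\partial_u$ be the corresponding invariant derivation. Translation identifies the Zariski tangent space $T_y$ of $Y_\kappa$ at $y\in Y(\kappa)$ with the space of those $u$ for which $(\partial_uf)(y)=0$ for all local equations $f$ of $Y_\kappa$.

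\begin{lemma}
\label{L:curve}
There are a curve $C$ and a morphism $g\colon C\to Y_\kappa$, birational onto its image, such that $\bigcap_{c\in C(\kappa)}T_{g(c)}=0$.
\end{lemma}

\begin{proof}
If $u$ lies in every $T_y$, then $\partial_u$ preserves the ideal of the reduced scheme $Y_\kappa$. Then $u$ is in the Lie algebra of the stabilizer, so $u=0$. Hence $T_{y_1}\cap\dots\cap T_{y_r}=0$ for some $y_1,\dots,y_r$. Let $C$ be the normalization of an integral one-dimensional subvariety through these points. (To find one, blow up the points and cut by $\dim Y-1$ general hyperplanes. The section is irreducible by Bertini's theorem, and it meets each exceptional divisor.)
\end{proof}

Fix $C$ and $g$, and let $\gamma$ be the genus of $C$.

\begin{lemma}
\label{L:vanishing}
Let $\pi\colon C'\to C$ be a cover, and let $h=g\pi$. Then $\Hom(h^*\Omega^1_{Y_\kappa},\calL)=0$ in each of the following cases:
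\begin{enumerate}
\item[(a)] $\calL=\OO_{C'}$;
\item[(b)] $\calL=\Omega^1_{C'}$, and $\pi$ is purely inseparable of degree $q>2\gamma-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that $H^0(C',\calL)$ has a $\kappa$-basis $(s_j)$ that is linearly independent over $\kappa(C)$. In case (a), the basis is $1$. In case (b), the curve $C'$ also has genus $\gamma$. Fix a point of $C'$, and choose the $s_j$ to have distinct orders of vanishing there. These orders lie between $0$ and $2\gamma-2$, so they are distinct modulo $q$. On the other hand, each element of $\kappa(C)^\times$ has order divisible by $q$ at that point. The claim follows.

Composing a homomorphism $h^*\Omega^1_{Y_\kappa}\to\calL$ with the surjection $h^*\Omega^1_{B_\kappa}\to h^*\Omega^1_{Y_\kappa}$ gives an element $\sum u_j\otimes s_j$ of $\Lie B_\kappa\otimes H^0(C',\calL)$. It kills $df$ for each local equation $f$ of $Y_\kappa$, which means that
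\[
	\sum_j g^*(\partial_{u_j}f)\,s_j=0 .
\]
The coefficients lie in $\kappa(C)$, so they vanish by the claim. Thus each $u_j$ lies in every $T_{g(c)}$, and so $u_j=0$.
\end{proof}

\begin{lemma}
\label{L:descent}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] For each cover $\pi\colon C'\to C$, the morphism $g\pi\colon C'\to Y_\kappa$ has at most one $n$-lift.
\item[(b)] If $g\pi$ has an $n$-lift for some cover $\pi$, then the same holds for a purely inseparable cover of degree at most $2\gamma-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=g\pi$. An $n$-lift of $h$ pulls back a function $f$ on an open set $U\subseteq Y^\tau$ to a sum $\sum_{i=0}^n c_i(f)\eps^i$, where the $c_i(f)$ are regular functions on $h^{-1}(U)$. The maps $c_i$ are $\kappa$-linear, and with $c_{-1}:=0$ they satisfy
\begin{equation}
\label{E:rules}
	c_0(f)=h^*f,\qquad c_i(\eps f)=c_{i-1}(f),\qquad c_i(ff')=\sum_{j=0}^i c_j(f)\,c_{i-j}(f').
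\end{equation}
Recall that a $\kappa$-derivation $\OO_{Y_\kappa}\to h_*\calL$ amounts to a homomorphism $h^*\Omega^1_{Y_\kappa}\to\calL$.

(a) Given two different $n$-lifts $(c_i)$ and $(c_i')$, take the least $i$ with $c_i\ne c_i'$. By \eqref{E:rules}, the difference $c_i-c_i'$ kills the multiples of $\eps$ and induces a nonzero derivation $\OO_{Y_\kappa}\to h_*\OO_{C'}$. This contradicts Lemma~\ref{L:vanishing}(a).

(b) Let $M\subseteq\kappa(C')$ be the field generated over $\kappa$ by all the $c_i(f)$. The $c_0(f)$ already generate $\kappa(C)$, so $M$ is the function field of an intermediate cover. A rational function on that cover is regular wherever its pullback to $C'$ is regular, so the $c_i$ define an $n$-lift on it. We may therefore assume that $\kappa(C')=M$.

Two $\kappa(C)$-embeddings of $M$ into a normal closure $\widetilde M$ of $M/\kappa(C)$ give two $n$-lifts on the cover of $C$ with function field $\widetilde M$. By (a), the embeddings agree on every $c_i(f)$, so they are equal. Thus $\pi$ is purely inseparable.

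The differentials of the generators $c_i(f)$ span $\Omega^1_{M/\kappa}\ne0$. Take the least $i$ such that the map $f\mapsto d(c_i(f))$ is nonzero. By \eqref{E:rules}, this map kills the multiples of $\eps$ and induces a nonzero derivation $\OO_{Y_\kappa}\to h_*\Omega^1_{C'}$. Now Lemma~\ref{L:vanishing}(b) gives $\deg\pi\le2\gamma-2$.
\end{proof}

\begin{remark}
Deducing pure inseparability from uniqueness is an idea that \cite{Ros20} attributes to Moret-Bailly. The last paragraph of the proof plays the role of the lemma of Szpiro and Lewin-M\'en\'egaux mentioned in Remark~\ref{R:credit}.
\end{remark}

\subsection{End of proof of Proposition~\ref{P:ML}}

Since $Y(F)$ is dense, $Y$ is geometrically integral. Let $H\subseteq A_F$ be its scheme-theoretic stabilizer, and let $B=A_F/H$. Then $Y$ is the inverse image of a geometrically integral closed subscheme $Y/H\subseteq B$, which has trivial stabilizer and inherits the density hypothesis. If $Y/H$ is a point, then $Y_\kappa$ is a translate of $H_\kappa$, which is then integral and hence an abelian subvariety. Otherwise, we replace $Y$ by $Y/H$ and derive a contradiction.

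Choose $g\colon C\to Y_\kappa$ as in Lemma~\ref{L:curve}. Fix a power $q\ge2\gamma-2$ of $p$, and let $D\to C$ be the cover with function field $\kappa(C)^{1/q}$. It dominates every purely inseparable cover of degree at most $2\gamma-2$. Given $n$, let $Z\to Y_\kappa$ be as in Lemma~\ref{L:lift}. Normalizing a one-dimensional component of $C\times_{Y_\kappa}Z$ gives a cover $\pi$ such that $g\pi$ has an $n$-lift. By Lemma~\ref{L:descent}(b), the morphism $D\to Y_\kappa$ has an $n$-lift. By Lemma~\ref{L:descent}(a), these lifts are compatible as $n$ varies. Since $D$ is proper, they come from an $R$-morphism
\[
	\psi\colon D\otimes_\kappa R\to B^\tau ,
\]
by Grothendieck's algebraization theorem for morphisms \cite[Th\'eor\`eme 5.4.1]{Gro61}. An ample line bundle on $B$ pulls back under $\psi$ to one of positive degree on the special fiber.

It remains to specialize $D$ to a curve over $\kbar$. Write $D=\calD\otimes_S\kappa$, where $S\subseteq\kappa$ is a finitely generated $\kbar$-algebra and $\calD$ is a smooth projective $S$-scheme with geometrically connected fibers. The subfields $\kappa$ and $\tau(F)$ of $R$ are algebraic over $\kbar(t)$ and $\kbar(t+\eps)$, respectively. So they are algebraically independent, and hence linearly disjoint, over the algebraically closed field $\kbar$. Thus $S\otimes_\kbar F$ embeds in $R$, and $\psi$ is defined over a finitely generated $(S\otimes_\kbar F)$-subalgebra $S'\subseteq R$. The degree of a line bundle is constant in a connected family, so $\psi$ is nonconstant on every fiber over $\Spec S'$.

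By Chevalley's theorem, the image of $\Spec S'$ contains a nonempty open subset of $\Spec(S\otimes_\kbar F)$. This subset contains a point coming from a $\kbar$-point $s$ of $\Spec S$, because such points are dense. Hence $s$ extends to an $F$-algebra map $S'\to\kappa$, and $\psi$ specializes to a nonconstant morphism $(\calD_s)_\kappa\to B_\kappa$. If $J$ is the Jacobian of the $\kbar$-curve $\calD_s$, we get a nonzero homomorphism $J_\kappa\to B_\kappa$. Poincar\'e reducibility then yields a nonzero homomorphism $A_\kappa\to B_\kappa\to J_\kappa$. Its image is the closure of a set of torsion points of $J_\kappa$, all of which lie in $J(\kbar)$. So the image is a nonzero isotrivial quotient of $A_\kappa$, a contradiction. \qed

\subsection{Coset-free subvarieties}

\begin{corollary}
\label{C:finite}
Assume that $X$ is coset-free and that $A_\kappa$ has no nonzero isotrivial quotient. Let $a_1,a_2,\ldots\in A(F)$ satisfy $a_{n+1}\in a_n+p^nA(F)$. Then the set
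\[
	\Sigma:=X(F)\cap\bigcap_{n\ge1}(a_n+p^nA(F))
\]
is finite. Moreover, $X(E)\cap\bigcap_{n\ge1}(a_n+p^nA(E))=\Sigma$ for every separable field extension $E$ of $F$.
\end{corollary}

\begin{proof}
The sets $\Sigma_n:=X(F)\cap(a_n+p^nA(F))$ decrease, so there is an $m$ such that all $\Sigma_n$ with $n\ge m$ have the same Zariski closure. Proposition~\ref{P:ML} applies to each irreducible component of this closure. Since $X$ is coset-free, each component is a point. Thus $\Sigma_m$ is finite and equal to $\Sigma$.

Suppose that $P=a_m+p^mQ$ lies in $X(E)$, with $Q\in A(E)$. Let $W\subseteq A_F$ be the reduced closure of the image of $Q$. Its function field embeds in $E$, so it is separable over $F$. Hence $W$ is generically smooth, and $W(F)$ is dense in $W$ because $F$ is separably closed. The morphism $z\mapsto a_m+p^mz$ sends $W$ into $X_F$, so it sends $W(F)$ into the finite set $\Sigma$. By density it sends all of $W$ into $\Sigma$. Therefore $P\in\Sigma$.
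\end{proof}

\section{The Brauer-Manin obstruction}
\label{S:BM}

In this section, which reviews known facts, $\Omega$ is the set of all places. We use fppf cohomology.

\subsection{The Selmer group}

Let $\Sel^n$ and $\Sha$ be the kernels of the maps from $H^1(K,A[n])$ and $H^1(K,A)$ to $\prod_vH^1(K_v,A)$. Put $\Selhat:=\varprojlim\Sel^n$, the integers $n$ being ordered by divisibility. Restriction to $K_v$ maps $\Sel^n$ into the subgroup $A(K_v)/nA(K_v)$ of $H^1(K_v,A[n])$. Since $A(K_v)$ is profinite, in the limit we get a map $\Selhat\to A(\A)$ extending the inclusion of $A(K)$.

\begin{lemma}
\label{L:torsion-free}
The group $\Selhat/A(K)$ is torsion-free.
\end{lemma}

\begin{proof}
Since $A(K)$ is finitely generated, the Kummer sequences give an exact sequence
\[
	0\to A(K)\otimes\widehat{\Z}\to\Selhat\to\Hom(\Q/\Z,\Sha).
\]
The last group is torsion-free. So is $A(K)\otimes(\widehat{\Z}/\Z)$, because $\widehat{\Z}/\Z$ is a $\Q$-vector space.
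\end{proof}

\subsection{Global duality and the Brauer set}

Let $A^\vee$ be the dual abelian variety. The Poincar\'e biextension defines a pairing
\[
	\cup\colon A(V)\times H^1(V,A^\vee)\to H^2(V,\G_m)=:\Br V,
\]
functorial in the $K$-scheme $V$. For $V=\Spec K_v$, its composite with $\inv_v\colon\Br K_v\to\Q/\Z$ is Tate's local pairing. We quote the following part of the Cassels-Tate dual exact sequence, in the form due to Gonz\'alez-Avil\'es and Tan. It does not assume that $\Sha$ is finite.

\begin{proposition}[{\cite[Main Theorem]{GT07}}]
\label{P:duality}
The map $\Selhat\to A(\A)$ is injective. Its image consists of the points $(P_v)$ such that $\sum_v\inv_v(P_v\cup\alpha)=0$ for all $\alpha\in H^1(K,A^\vee)$.
\end{proposition}

The {\em Brauer set} $X(\A)^{\Br}$ consists of the points $(P_v)\in X(\A)$ such that $\sum_v\inv_v\beta(P_v)=0$ for all $\beta\in\Br X$. It contains $X(K)$, by the reciprocity law. Given $\alpha\in H^1(K,A^\vee)$, let $\beta=i\cup\alpha\in\Br X$, where $i\in A(X)$ is the inclusion. Then $\beta(P_v)=P_v\cup\alpha$ by functoriality (this compatibility goes back to \cite{Man71}). So Proposition~\ref{P:duality} gives
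\begin{equation}
\label{E:inclusions}
	X(K)\subseteq X(\A)^{\Br}\subseteq X(\A)\cap\Selhat .
\end{equation}

\section{Intersections with $\Selhat$}
\label{S:Selmer}

Part (a) of the next lemma uses a Galois argument from \cite{PV10}, and it is all that is needed under the hypotheses made there. Part (b) is the main theorem of \cite{Ros13b}; we include a condensed version of R\"ossler's proof.

\begin{lemma}
\label{L:divisible}
Let $x\in\bigcap_{n\ge1}p^nA(F)$.
\begin{enumerate}
\item[(a)] If $A(F)[p^\infty]$ is finite, then $x$ has finite order prime to $p$.
\item[(b)] In any case, $x$ has finite order.
\end{enumerate}
\end{lemma}

\begin{proof}
After a finite separable extension of $K$, we may assume that $x\in A(K)$. Write $x=p^ny_n$ with $y_n\in A(F)$.

(a) Suppose that $p^c$ kills $A(F)[p^\infty]$. Conjugates of $y_n$ differ by elements of this group, so $p^cy_n\in A(K)$. Thus $x$ is divisible by every power of $p$ in the finitely generated group $A(K)$.

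(b) Factor $[p]$ as $\mu\circ\phi$, where $\phi\colon A\to A/A[p]^0$ is injective on $F$-points and $\mu$ is \'etale. Choose a place $v$ at which $\mu$ extends to an \'etale isogeny of abelian schemes. Extend $v$ to $F$, and let $I$ be the inertia group. If $z\in A(F)$ and $I$ fixes $pz$, then $I$ fixes $\phi(z)$, and hence $z$. By induction, every $y_n$ is defined over the discretely valued field $F^I$. Let $\mm$ be the maximal ideal of its valuation ring, and let $\sigma$ be its Frobenius automorphism.

Let $\chi$ be the characteristic polynomial of Frobenius on the reduction of $A$ at $v$. Then $\chi(\sigma)y_n\equiv0\pmod{\mm}$. Multiplication by $p$ sends points that vanish modulo $\mm^j$ to points that vanish modulo $\mm^{j+1}$, for $j\ge1$. Therefore
\[
	\chi(1)x=p^n\chi(\sigma)y_n\equiv0\pmod{\mm^{n+1}}
\]
for all $n$. So $x$ is killed by $\chi(1)=\#A(\F_v)$.
\end{proof}

\begin{proposition}
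\label{P:multiple}
Assume that $X$ is coset-free and that $A_\Kbar$ has no nonzero isotrivial quotient. Let $\xi\in\Selhat$, and suppose that its image $P_v\in A(K_v)$ lies on $X$ for all $v\in\Omega$. Then there exist $N\ge1$ and $b\in A(K)$ such that $NP_v=b$ for all $v\in\Omega$. If $A(K^s)[p^\infty]$ is finite, then $N$ may be taken prime to $p$.
\end{proposition}

\begin{proof}
Since $A$ is smooth, $H^1(F,A)=0$, and so $H^1(F,A[p^n])=A(F)/p^nA(F)$. Restricting $\xi$ to $F$ therefore gives a decreasing sequence of cosets $a_n+p^nA(F)$, each stable under $\Gal(F/K)$. Let $\Sigma$ be the resulting finite set of Corollary~\ref{C:finite}. It is Galois-stable as well.

Let $v\in\Omega$, and let $E$ be a separable closure of $K_v$ containing $F$. A uniformizer $\varpi\in K$ at $v$ is not a $p$-th power in $E$, and $[F^{1/p}:F]=p$. So $F^{1/p}=F(\varpi^{1/p})$ is linearly disjoint from $E$ over $F$; that is, $E/F$ is separable. Restricting $\xi$ to $E$ through $K_v$ and through $F$ shows that $P_v\in a_n+p^nA(E)$ for all $n$. By Corollary~\ref{C:finite}, $P_v\in\Sigma$.

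The difference of any two points of $\Sigma$ lies in $\bigcap_np^nA(F)$. By Lemma~\ref{L:divisible}, there is an $N$ of the required kind such that $N\Sigma$ is a single point $b$. This point is fixed by $\Gal(F/K)$, so $b\in A(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $P\in X(\A)\cap\Selhat$. By Proposition~\ref{P:multiple}, a positive multiple of $P$ lies in $A(K)$. By Lemma~\ref{L:torsion-free}, so does $P$. Hence $P\in X(\A)\cap A(K)=X(K)$, and both inclusions in \eqref{E:inclusions} are equalities.
\end{proof}

\section{Intersections with $\overline{A(K)}$}
\label{S:closure}

To allow fewer places and larger constant fields, we need two classical results. The first is due to Serre \cite{Ser64,Ser71}, and the second is a form of N\'eron's specialization theorem \cite{Ner52}. We give their arguments in our setting.

\begin{lemma}
\label{L:Serre}
If $k$ is finite and $\ell\ne p$ is a prime, then $A(K)\otimes\Z_\ell\to A(\A)$ is injective.
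\end{lemma}

\begin{proof}
Let $T$ be the $\ell$-adic Tate module, and let $V=T\otimes\Q_\ell$. The Kummer map embeds $A(K)\otimes\Z_\ell$ in $H^1(K,T)$. Let $\eta$ be in the kernel of our map. A cocycle representing $\eta$ defines an affine action of $\Gal(K^s/K)$ on $T$, whose image is a compact $\ell$-adic Lie group $G\subseteq T\rtimes\Aut T$. Each decomposition group above $\Omega$ has a fixed point in each $T/\ell^nT$. By the Chebotarev density theorem, so does each element of $G$. Thus $G$ contains no nonzero translation.

Let $\sigma\in G$ be a Frobenius element at a place $v\in\Omega$ of good reduction. By compactness it fixes a point of $T$, which we take as origin. The Lie algebra $\frakg\subseteq V\oplus\End V$ of $G$ is stable under conjugation by $\sigma$. By Weil's theorem, the eigenvalues of this conjugation have complex absolute value $(\#\F_v)^{1/2}$ on $V$ and $1$ on $\End V$. Hence $\frakg=(\frakg\cap V)\oplus(\frakg\cap\End V)$. The first summand is zero, since its small elements exponentiate to translations in $G$. So an open subgroup of $G$ fixes the origin, and $\eta$ is torsion by restriction-corestriction. But the torsion subgroup $A(K)[\ell^\infty]$ of $A(K)\otimes\Z_\ell$ injects into $A(\A)$.
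\end{proof}

\begin{lemma}
\label{L:Neron}
If $k$ is not algebraic over $\F_p$ and $A(K\kbar)$ is finitely generated, then $A(K)$ is discrete, and hence closed, in $A(\A)$.
\end{lemma}

\begin{proof}
We may replace $K$ by $K\kbar$, and so assume that $k=\kbar$. Choose an infinite finitely generated field $k_0\subseteq k$, an element $t\in K-k$, and a finite separable extension $K_0\subseteq K$ of $k_0(t)$ over which $A$ and all points of $A(K)$ are defined. Fix a prime $\ell\ne p$. Adjoining to $K_0$ all points $y$ with $\ell y\in A(K)$ gives a finite Galois extension $L/K_0$. Since $k_0$ is Hilbertian \cite[Theorem 13.4.2]{FJ08}, there are infinitely many $c\in k_0$ such that the place $t=c$ of $k_0(t)$ has only one extension $w$ to $L$. Choose $c$ so that this place lies below some $v\in\Omega$, and so that $A/K_0$ has good reduction above it.

Let $H\subseteq A(K)$ be the kernel of reduction at $v$, an open subgroup. If $x\in H$, then exactly one $y\in A(L)$ with $\ell y=x$ reduces to $0$ at $w$. The group $\Gal(L/K_0)$ fixes $w$, so it fixes $y$, and thus $y\in H$. So the finitely generated group $H$ equals $\ell H$, and it is finite.
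\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:closure}]
Let $P=(P_v)\in X(\A)\cap\overline{A(K)}$. We must show that $P\in A(K)$. The group $A(K\kbar)$ is finitely generated, by the Lang-N\'eron theorem \cite{LN59}. By Lemma~\ref{L:Neron}, we may assume that $k$ is algebraic over $\F_p$. Then $K=kK_0$ for a global function field $K_0$ over which $A$, $X$, and all points of $A(K)$ are defined. By compactness, $P$ comes from the closure of $A(K_0)$ in $\prod_wA(K_{0,w})$, where $w$ runs over the places below $\Omega$. So we may assume that $k$ is finite.

By compactness again, $P$ is the image of some $\xi=(\xi_\ell)\in\prod_\ell A(K)\otimes\Z_\ell\subseteq\Selhat$. Proposition~\ref{P:multiple} gives $NP=b\in A(K)$ with $p\nmid N$. By Lemma~\ref{L:Serre}, we have $N\xi_\ell=b$ in $A(K)\otimes\Z_\ell$ for each prime $\ell\mid N$. It follows that $b=Na$ for some $a\in A(K)$, and that $\xi_\ell-a$ is killed by $N$ for these $\ell$. Adding an element of $A(K)[N]$ to $a$, we may assume that $\xi_\ell=a$ in $A(K)\otimes\Z_\ell$ for all $\ell\mid N$. Now the element $P-a$ of the profinite group $A(\A)$ is killed by $N$, and its pro-$\ell$ component is zero for each $\ell\mid N$. Hence $P=a$.
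\end{proof}

\end{document}
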